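# A short proof of the Laurençot–Matioc theorem on bounded weak solutions to a degenerate cross-diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurençot and Matioc proved that the generalized thin film Muskat system has bounded weak solutions in every dimension, controlled by an infinite family of Liapunov functionals. We give a short proof based on two observations. First, the dissipation of each polynomial functional is an explicit sum of squares. Second, a scalar cut-off of the diffusion matrix at one fixed level preserves all these functionals, and they in turn show that the cut-off is never active. One vanishing-viscosity limit then replaces the three nested limits of the original proof. The estimates hold for every bounded weak solution, and the Liapunov inequalities become identities.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded Lipschitz domain, and put $Q_T=(0,T)\times\Omega$. Let $a,b,c,d>0$ satisfy $ad>bc$. We consider

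$$
\partial_t f=\operatorname{div}\big(f\nabla(af+bg)\big),\qquad
\partial_t g=\operatorname{div}\big(g\nabla(cf+dg)\big)
\tag{1}
$$

with no-flux boundary conditions and initial value $u^{in}=(f^{in},g^{in})$.

We use the functionals $\mathcal E_n(u)=\int_\Omega\Phi_n(u)$ of [1]. With $L(r)=r\ln r-r+1\ge0$, the first density is

$$
\Phi_1(X)=L(X_1)+\frac{b^2}{ad}L(X_2).
$$

For $n\ge2$ and $0\le j\le n-1$, define the positive numbers

$$
\alpha_j=aj+c(n-1-j),\qquad \beta_j=bj+d(n-1-j),\qquad m_0=1,\qquad m_{j+1}=\frac{\alpha_j}{\beta_j}\,m_j,
$$

and the polynomials

$$
\Phi_n(X)=\sum_{j=0}^n\binom nj m_jX_1^jX_2^{n-j},\qquad
w_j(X)=n\binom{n-1}{j}\frac{m_j}{\beta_j}X_1^jX_2^{n-1-j}.
$$

The dependence of $\alpha_j,\beta_j,m_j,w_j$ on $n$ is suppressed. Finally, set

$$
\Theta_1=\frac{b(ad+bc)}{2ad},\qquad
\Theta_2=\frac{(ad-bc)(3ad+bc)}{4a^2d^2},\qquad
K=\frac db\,\frac{\max\{a,b\}}{\min\{c,d\}}\,\|f^{in}+g^{in}\|_\infty .
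$$

**Theorem.** *Let $f^{in},g^{in}\in L_\infty(\Omega)$ be non-negative. There is a bounded weak solution of (1), that is, a pair $u=(f,g)$ of non-negative functions with the following two properties.*

**(i)** *For each $T>0$,*

$$
u\in L_\infty(Q_T,\mathbb R^2)\cap L_2\big(0,T;H^1(\Omega,\mathbb R^2)\big)\cap W_2^1\big(0,T;H^1(\Omega,\mathbb R^2)'\big).
$$

**(ii)** *For all $\varphi\in H^1(\Omega)$ and $t\ge0$,*

$$
\int_\Omega(f(t)-f^{in})\varphi+\int_{Q_t}f\,\nabla(af+bg)\cdot\nabla\varphi=0,
$$

$$
\int_\Omega(g(t)-g^{in})\varphi+\int_{Q_t}g\,\nabla(cf+dg)\cdot\nabla\varphi=0.
$$

*Moreover, every bounded weak solution satisfies the following for all $t\ge0$.*

**(iii)** *The entropy identity*

$$
\mathcal E_1(u(t))+\frac1a\int_{Q_t}\Big[|\nabla(af+\Theta_1g)|^2+b^2\Theta_2|\nabla g|^2\Big]=\mathcal E_1(u^{in}).
$$

**(iv)** *For all $n\ge2$, $\mathcal E_n(u(t))\le\mathcal E_n(u^{in})$. More precisely,*

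$$
\mathcal E_n(u(t))+\sum_{j=0}^{n-1}\int_{Q_t}w_j(u)\,|\nabla(\alpha_jf+\beta_jg)|^2=\mathcal E_n(u^{in}).
$$

**(v)** $\|f(t)+g(t)\|_\infty\le K$.

This contains [1, Theorem 1.1], with one necessary correction. The arXiv version of [1] states (iii) as an inequality "$\le$" with $\Theta_2$ in place of $b^2\Theta_2$. For $b\ge1$ that inequality follows from (iii). For $b<1$ it is false whenever $g^{in}$ is non-constant, as we show in Section 6. The discrepancy is only a factor $b^2$ lost in completing a square.

### 1.2. Previous results

Laurençot and Matioc found the polynomial functionals for the thin film Muskat system in [2], and constructed bounded solutions there for $N=1$. In [1] they treated system (1) on smooth domains in all dimensions. In [3] they proved weak–strong uniqueness by a relative entropy estimate for bounded weak solutions.

More recently, Chen, Jüngel and Zhang [4] recovered the Laurençot–Matioc entropies from a general construction of entropies for two-species systems. Geltner, Heitzinger and Jüngel [5, Appendix A] obtained bounded solutions of related models by combining invariant regions with the boundedness-by-entropy method. The only proof of the full theorem known to me is the one in [1].

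That proof discretizes time with a step $\tau$. In each time step it truncates the two rows of the diffusion matrix separately at a level $\rho$, multiplies by an exponential damping factor, and adds a viscosity $\varepsilon$. The truncation breaks the Liapunov structure, and the damping controls the resulting errors. The limits $\rho\to\infty$, $\varepsilon\to0$ and $\tau\to0$ are then taken in turn, with the estimates carried through each. Convexity of $\Phi_n$ is proved by expanding its Hessian determinant as a double sum and rearranging the terms.

### 1.3. What is new

1. **A sum-of-squares formula.** Formula (2) below gives the sign of the dissipation directly. Convexity of $\Phi_n$ follows from it, so the determinant expansion is not needed.
2. **A fixed, compactly supported scalar cut-off.** It makes the approximate solutions bounded and creates no error terms. The estimates then show that it equals $1$ along the solution, so no limit is needed to remove it. We need neither damping nor time discretization.
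3. **One estimate lemma for both the approximations and the limit.** No Liapunov inequality has to be passed to a limit. As a by-product, (iii)–(v) hold for all bounded weak solutions, with equality in (iii) and (iv).

From [1] I retain the functionals, the elementary bounds (3), the viscosity $\varepsilon I$, the symmetrizer $D^2\Phi_2$, the shifted logarithm, and the Stampacchia-type argument that a vanishing row of the matrix confines the corresponding component. No result of [1]–[5] is used. Besides basic Sobolev calculus, the proof uses only the textbook facts (T1)–(T3) in Section 3.

**Notation.** We write $\nabla u$ for the $2\times N$ matrix with rows $\nabla f$ and $\nabla g$, and a colon for the Euclidean product of matrices. The relation $P\succeq R$ means that $P-R$ is symmetric and positive semidefinite. With

$$
M(X)=\begin{pmatrix}aX_1&bX_1\\ cX_2&dX_2\end{pmatrix},
$$

system (1) reads $\partial_tu=\operatorname{div}(M(u)\nabla u)$.

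## 2. The polynomials

**Lemma 1.** *Let $n\ge2$ and $\xi_j=(\alpha_j,\beta_j)^{\mathsf T}$. On $[0,\infty)^2$ we have*

$$
D^2\Phi_n\,M=\sum_{j=0}^{n-1}w_j\,\xi_j\xi_j^{\mathsf T}\succeq0,\qquad D^2\Phi_n\succeq0,
\tag{2}
$$

*and*

$$
\Big(\frac cdX_1+X_2\Big)^n\le\Phi_n(X)\le\Big(\frac abX_1+X_2\Big)^n.
\tag{3}
$$

*Proof.* Since $(m_{j+1},m_j)^{\mathsf T}=(m_j/\beta_j)\,\xi_j$, the gradient of $\Phi_n$ is

$$
D\Phi_n=n\sum_{j=0}^{n-1}\binom{n-1}{j}X_1^jX_2^{n-1-j}\begin{pmatrix}m_{j+1}\\ m_j\end{pmatrix}=\sum_{j=0}^{n-1}w_j\,\xi_j .
$$

Hence $D^2\Phi_n=\sum_j\xi_j(Dw_j)^{\mathsf T}$. The monomial $w_j$ satisfies $X_1\partial_1w_j=jw_j$ and $X_2\partial_2w_j=(n-1-j)w_j$. Therefore

$$
(Dw_j)^{\mathsf T}M=w_j\,(j,\ n-1-j)\begin{pmatrix}a&b\\ c&d\end{pmatrix}=w_j\,\xi_j^{\mathsf T},
$$

which proves the formula in (2).

On $(0,\infty)^2$ we have $\det M=(ad-bc)X_1X_2>0$, so the formula implies $\det D^2\Phi_n\ge0$. The entries of $D^2\Phi_n$ are non-negative there, so $D^2\Phi_n\succeq0$. This extends to $[0,\infty)^2$ by continuity.

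Finally, $ad>bc$ gives $c/d\le\alpha_j/\beta_j\le a/b$. Thus $(c/d)^j\le m_j\le(a/b)^j$, and (3) follows from the binomial theorem. ∎

## 3. Standard tools

Put $H=L_2(\Omega,\mathbb R^2)$, $V=H^1(\Omega,\mathbb R^2)$ and $W_T=L_2(0,T;V)\cap W_2^1(0,T;V')$. Given $B\in L_\infty(Q_T,\mathbb R^{2\times2})$, we say that $u$ *solves* $P(B)$ if $u\in W_T$, $u(0)=u^{in}$, and

$$
\int_0^T\langle\partial_tu,\phi\rangle+\int_{Q_T}B\nabla u:\nabla\phi=0\qquad\text{for all }\phi\in L_2(0,T;V).
\tag{4}
$$

In that case

$$
\|\partial_tu\|_{L_2(0,T;V')}\le\|B\|_\infty\|\nabla u\|_{L_2(Q_T)}.
\tag{5}
$$

The functions $\mathbf 1_{(0,t)}\varphi$ with $\varphi\in V$ span a dense subspace of $L_2(0,T;V)$. So, given (i), property (ii) says exactly that $u$ solves $P(M(u))$ for every $T$.

We use the following classical facts.

**(T1)** The space $C^1([0,T];V)$ is dense in $W_T$, and $W_T$ embeds continuously in $C([0,T];H)$ [6, Chapter 1]. We always use the continuous representative. The embedding $W_T\subset L_2(Q_T,\mathbb R^2)$ is compact (Aubin–Lions lemma, [7, Chapter 1, Theorem 5.1]).

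**(T2)** If $B\in L_\infty$ and $B\succeq\varepsilon I$ a.e. for some $\varepsilon>0$, then the linear problem $P(B)$ has a unique solution for each initial value in $H$. Its norm in $W_T$ is bounded in terms of $\varepsilon$, $\|B\|_\infty$, $T$ and the norm of the initial value (Lions' theorem, [6, Chapter 3]).

The same holds if $SB\succeq\varepsilon S$ for a fixed symmetric positive definite matrix $S$. Indeed, the change of unknown $u\mapsto S^{1/2}u$ replaces $B$ by $S^{-1/2}(SB)S^{-1/2}\succeq\varepsilon I$.

**(T3)** A continuous map of a Banach space into itself with relatively compact range has a fixed point (Schauder's theorem, [8, Corollary 11.2]).

The next two lemmas are also standard. We include their proofs.

**Lemma 2 (chain rule).** *Let $u$ solve $P(B)$, and let $\Psi\in C^2(\mathbb R^2)$ have bounded Hessian. Then, for all $t\in[0,T]$,*

$$
\int_\Omega\Psi(u(t))+\int_{Q_t}D^2\Psi(u)B\,\nabla u:\nabla u=\int_\Omega\Psi(u^{in}).
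\tag{6}
$$

*If $u$ takes its values in a compact set, it suffices that $\Psi$ be $C^2$ near that set.*

*Proof.* Choose $u_k\in C^1([0,T];V)$ with $u_k\to u$ in $W_T$. Then

$$
\int_\Omega\Psi(u_k(t))-\int_\Omega\Psi(u_k(0))=\int_0^t\langle\partial_tu_k,D\Psi(u_k)\rangle .
$$

Since $D\Psi$ is Lipschitz, the functional $v\mapsto\int_\Omega\Psi(v)$ is continuous on $H$. For the same reason, $D\Psi(u_k)$ converges to $D\Psi(u)$ in $L_2(Q_T)$ and is bounded in $L_2(0,T;V)$, so it converges weakly in the latter space. As $\partial_tu_k\to\partial_tu$ strongly in $L_2(0,T;V')$, the identity passes to $u$. Taking $\phi=\mathbf 1_{(0,t)}D\Psi(u)$ in (4) gives (6).

For the last assertion, multiply $\Psi$ by a smooth cut-off equal to $1$ near the compact set. ∎

**Lemma 3 (stability).** *Let $u_k$ solve $P(B_k)$. Suppose that $u_k\rightharpoonup u$ in $W_T$, that $(B_k)$ is bounded in $L_\infty$, and that $B_k\to B$ in measure. Then $u$ solves $P(B)$.*

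*Proof.* By dominated convergence, $B_k^{\mathsf T}\nabla\phi\to B^{\mathsf T}\nabla\phi$ in $L_2(Q_T)$, so (4) passes to the limit. The initial condition is preserved because $u\mapsto u(0)$ is a bounded linear map from $W_T$ to $H$. ∎

## 4. The estimates

Define

$$
\mathcal D(u)=\nabla f\cdot\nabla(af+bg)+\frac{b^2}{ad}\,\nabla g\cdot\nabla(cf+dg).
$$

Since $b+b^2c/(ad)=2\Theta_1$ and $b^2-\Theta_1^2=b^2\Theta_2$, we have

$$
\begin{aligned}
\mathcal D(u)&=a|\nabla f|^2+2\Theta_1\nabla f\cdot\nabla g+\frac{b^2}{a}|\nabla g|^2\\
&=\frac1a\Big[|\nabla(af+\Theta_1g)|^2+b^2\Theta_2|\nabla g|^2\Big].
\end{aligned}
\tag{7}
$$

As $\Theta_2>0$, there is $\gamma=\gamma(a,b,c,d)>0$ such that $\mathcal D(u)\ge\gamma|\nabla u|^2$.

**Lemma 4.** *Let $\varepsilon\ge0$, and let $\vartheta\in L_\infty(Q_T)$ be a non-negative scalar function. Suppose that $u=(f,g)$ is bounded, non-negative, and solves $P(\varepsilon I+\vartheta M(u))$. Then, for all $t\in[0,T]$ and $n\ge2$,*

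$$
\mathcal E_n(u(t))+\sum_{j=0}^{n-1}\int_{Q_t}\vartheta\,w_j(u)\,|\nabla(\alpha_jf+\beta_jg)|^2\le\mathcal E_n(u^{in}),
\tag{8}
$$

$$
\|f(t)+g(t)\|_\infty\le K,
\tag{9}
$$

$$
\mathcal E_1(u(t))+\int_{Q_t}\vartheta\,\mathcal D(u)\le\mathcal E_1(u^{in}).
\tag{10}
$$

*If $\varepsilon=0$, equality holds in (8) and (10).*

*Proof.* Take $\Psi=\Phi_n$ in (6) and use (2). Dropping the non-negative term that contains $\varepsilon$ gives (8). By (3) and (8),

$$
\frac{\min\{c,d\}}d\,\|f(t)+g(t)\|_n\le\mathcal E_n(u(t))^{1/n}\le\mathcal E_n(u^{in})^{1/n}\le\frac{\max\{a,b\}}b\,\|f^{in}+g^{in}\|_n .
$$

Letting $n\to\infty$ gives (9).

Next, for $\eta>0$, take $\Psi_\eta(X)=\Phi_1(X_1+\eta,X_2+\eta)$ in (6). Its Hessian is diagonal, with positive entries $1/(X_1+\eta)$ and $b^2/(ad(X_2+\eta))$. Dropping again the non-negative term that contains $\varepsilon$, we obtain

$$
\int_\Omega\Psi_\eta(u(t))+\int_{Q_t}\vartheta\Big[\frac{f\nabla f}{f+\eta}\cdot\nabla(af+bg)+\frac{b^2}{ad}\,\frac{g\nabla g}{g+\eta}\cdot\nabla(cf+dg)\Big]\le\int_\Omega\Psi_\eta(u^{in}).
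$$

We have $0\le f/(f+\eta)\le1$, and $\nabla f=0$ a.e. on $\{f=0\}$. Hence $f\nabla f/(f+\eta)\to\nabla f$ in $L_2(Q_T)$ as $\eta\to0$, and likewise for $g$. Also $\Psi_\eta\to\Phi_1$ uniformly on bounded subsets of $[0,\infty)^2$. This proves (10).

If $\varepsilon=0$, nothing was dropped in deriving (8) and (10). ∎

## 5. Proof of the theorem

Lemma 4 with $\varepsilon=0$ and $\vartheta=1$, together with (7), shows that every bounded weak solution satisfies (iii)–(v). It remains to construct one.

For $X\in\mathbb R^2$, let $X_+$ be the componentwise positive part. For $\varepsilon\in(0,1]$, define

$$
\theta(X)=\min\big\{1,\,(K+1-|X_1|-|X_2|)_+\big\},\qquad
B_\varepsilon(X)=\varepsilon I+\theta(X)M(X_+).
$$

The function $B_\varepsilon$ is bounded and Lipschitz on $\mathbb R^2$.

**Step 1. For each $T>0$, there is a solution $u$ of $P(B_\varepsilon(u))$.**

The constant matrix

$$
S=D^2\Phi_2=\frac2{bd}\begin{pmatrix}ac&bc\\ bc&bd\end{pmatrix}
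$$

is positive definite because $ad>bc$. By (2), $SB_\varepsilon(X)\succeq\varepsilon S$ for all $X\in\mathbb R^2$. So, by (T2), for each $v\in L_2(Q_T,\mathbb R^2)$ the linear problem $P(B_\varepsilon(v))$ has a unique solution $\Lambda v$, and the range of $\Lambda$ is bounded in $W_T$. By (T1), this range is relatively compact in $L_2(Q_T,\mathbb R^2)$.

Suppose that $v_k\to v$ in $L_2(Q_T,\mathbb R^2)$. Every subsequence of $(\Lambda v_k)$ has a further subsequence that converges weakly in $W_T$ and strongly in $L_2$. By Lemma 3 and uniqueness, its limit is $\Lambda v$. Thus $\Lambda$ is continuous, and (T3) gives a fixed point $u=(f,g)$.

**Step 2. The solution takes its values in $[0,K+1]^2$.**

Define $\psi\in C^2(\mathbb R)$ by

$$
\psi(0)=\psi'(0)=0,\qquad \psi''(r)=\min\{1,\operatorname{dist}(r,[0,K+1])\}.
$$

Then $\psi$ vanishes on $[0,K+1]$ and is positive elsewhere. Put $\Psi(X)=\psi(X_1)+\psi(X_2)$.

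If $\psi''(X_i)\ne0$, then $X_i<0$ or $X_i>K+1$. In both cases the $i$-th row of $\theta(X)M(X_+)$ vanishes. Hence

$$
D^2\Psi\,B_\varepsilon=\varepsilon D^2\Psi\succeq0\quad\text{on }\mathbb R^2 .
$$

Moreover, $\Psi(u^{in})=0$ because $\|f^{in}+g^{in}\|_\infty\le K$. Now (6) gives $\int_\Omega\Psi(u(t))\le0$ for all $t\in[0,T]$, which proves the claim.

**Step 3. The cut-off is inactive.**

By Step 2, Lemma 4 applies with $\vartheta=\theta(u)$. Estimate (9) gives $f+g\le K$, and so $\theta(u)=1$. Thus $u$ solves $P(\varepsilon I+M(u))$, and (10) holds with $\vartheta=1$. Since $\mathcal E_1\ge0$, we obtain

$$
f,g\ge0,\qquad f+g\le K,\qquad \gamma\int_{Q_T}|\nabla u|^2\le\mathcal E_1(u^{in}).
\tag{11}
$$

These bounds do not depend on $\varepsilon$ or $T$.

**Step 4. The limit $\varepsilon\to0$.**

Let $u_k$ be such a solution for $\varepsilon=1/k$ on the time interval $(0,k)$. By (11) and (5), the sequence $(u_k)_{k\ge T}$ is bounded in $W_T$ for every $T>0$. By (T1) and a diagonal argument, a subsequence converges to some $u$, weakly in $W_T$ and strongly in $L_2(Q_T,\mathbb R^2)$, for every $T$. The limit is non-negative and bounded by (11), so it satisfies (i).

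Along this subsequence, the matrices $k^{-1}I+M(u_k)$ are uniformly bounded and converge to $M(u)$ in $L_2(Q_T)$. By Lemma 3, $u$ solves $P(M(u))$ for every $T$. This is (ii), and the proof is complete. ∎

## 6. The constant in (iii)

We justify the correction mentioned after the theorem. Let $b<1$, and suppose that a bounded weak solution satisfies the inequality printed in the arXiv version of [1],

$$
\mathcal E_1(u(t))+\frac1a\int_{Q_t}\Big[|\nabla(af+\Theta_1g)|^2+\Theta_2|\nabla g|^2\Big]\le\mathcal E_1(u^{in}),
$$

for some $t>0$. Subtracting the identity (iii) gives

$$
(1-b^2)\,\Theta_2\int_{Q_t}|\nabla g|^2\le0 .
$$

So $g(s)$ is constant in space for almost every $s\in(0,t)$. Since $g\in C([0,t];L_2(\Omega))$, the initial value $g^{in}$ is constant too.

The same argument shows, for every $b>0$, that $b^2\Theta_2$ cannot be replaced by a larger constant when $g^{in}$ is non-constant. Thus (iii) is the sharp form of the entropy estimate of [1].
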